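\documentclass[11pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}

\begin{document}
\title{A Short Proof of Wasserstein Convergence Rates for Empirical Measures in Unbounded Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Lei's general bound on the expected Wasserstein distance between a distribution on a Banach space and its empirical measure. The proof matches the sample with an independent copy by one greedy rule and counts the unmatched points. It uses neither a transport inequality for bounded sets nor a reduction to that case, and it gives the full theorem with the explicit constant $3^p2^q$. We also shorten the passage from this bound to rates of convergence. The dimension-free Euclidean rate, with all its logarithmic factors, is the tail probability of a sum of three exponential variables. The optimal rates in Hilbert space follow from one volume comparison.
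\end{abstract}

\section{Introduction}
For $p\ge1$ and probability measures $\mu,\nu$ on a Banach space $\mathcal X$, the \emph{Wasserstein distance} $W_p$ is defined by
\[
W_p^p(\mu,\nu)=\inf_\xi\int\|x-y\|^p\,\xi(dx,dy)\,,
\]
where $\xi$ runs over the couplings of $\mu$ and $\nu$. Let $\hat\mu=n^{-1}\sum_{i=1}^n\delta_{X_i}$ be the empirical measure of $n$ independent draws from $\mu$. The study of $\E W_p(\hat\mu,\mu)$ goes back to \citet{Dudley69}. Sharp rates under moment conditions in $\mathbb R^d$ are due to \citet{DSS13} and \citet{FG15}, and bounds through covering numbers for general $p$ to \citet{BLG14} and \citet{WB19}.

\citet[Theorem 2.3]{Lei20} united these two lines of work in one inequality for unbounded distributions on Banach spaces. From it Lei deduced Euclidean rates with constants independent of the dimension, and optimal rates for functional data. This paper gives a simpler proof of that inequality and of these consequences. The concentration inequalities in the same paper are proved by separate methods and are not revisited here.

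\subsection{Motivation: the existing proofs.}\label{sec:existing}
Lei's argument has four steps before any probability is estimated.
\begin{enumerate}
\item[(i)] Coverings of a bounded set are turned into nested partitions \citep[Proposition 3]{WB19}.
\item[(ii)] A multiscale coupling is built for two probability measures on that set \citep[Lemmas 2.1 and A.1]{Lei20}.
\item[(iii)] The measures $\mu$ and $\hat\mu$ are conditioned on dyadic shells. The couplings of the conditional measures are glued together, with a correction for the unequal shell masses \citep[Lemma 2.2]{Lei20}.
\item[(iv)] The random denominators created by conditioning are removed.
\end{enumerate}
Step (ii) is known to have a short proof that works from fine cells to coarse ones (see, for example, \citealp{Notes25}). It can also be obtained from the transport formula on ultrametric trees \citep{Kloeckner15}. For unbounded distributions, the later treatments of \citet{SP18}, \citet{Fournier23}, \citet{SH23} and \citet{DFM26} keep the two-stage plan of first solving the bounded problem and then reducing to it. \citet{Boedihardjo25} takes another route, through quantization errors. As noted there, in $\mathbb R^d$ that route requires slightly more moments and gives a larger power of $\log n$ when $d=2p$.

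\subsection{Overview of results.}
In Section~\ref{sec:general} we replace steps (i)--(iv) by a single matching of $2n$ points. The earlier proofs condition on shells because a coupling needs two equal masses. A greedy matching has no such need, since surplus points can wait for a later round. The unbounded support then costs only one extra round, which is analyzed by the same inequality as the others.

In Section~\ref{sec:euclid} we recover the Euclidean theorem of \citet{Lei20}, replacing its nine cases by one tail estimate. In Section~\ref{sec:function} we recover both functional theorems, including their lower bounds, without appeal to the literature on metric entropy. Complete proofs are in the appendices.

\paragraph{Notation.}
$X$ denotes a random element with law $\mu$, and $\|Z\|_q=(\E|Z|^q)^{1/q}$ for a real random variable $Z$. We write $a\wedge b$ for the minimum, $a\vee b$ for the maximum, and $a_+=a\vee0$. Constants depend only on their subscripts and may change between lines. All measures and functionals are Borel. If $\mathcal X$ is not separable, $\E W_p^p(\hat\mu,\mu)$ may be read as an outer expectation, since our proof bounds $W_p^p(\hat\mu,\mu)$ by a measurable function of the sample.

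\section{The general upper bound}\label{sec:general}

\subsection{Covering numbers and the moment condition.}
The setting is that of \citet{Lei20}. Fix $\rho:\mathcal X\to[0,\infty]$ such that
\begin{enumerate}
\item[(\textbf{R1})] $\rho(ax)=|a|\rho(x)$ for $a\in\mathbb R$ and $x\in\mathcal X$;
\item[(\textbf{R2})] the set $B_0=\{x:\rho(x)\le1\}$ lies in the closed unit ball of $\mathcal X$.
\end{enumerate}
Together these give $\|x\|\le\rho(x)$. Let $N_\epsilon$ be the least number of closed balls of radius $\epsilon$, centered in $B_0$, that cover $B_0$. It may be infinite. Put
\[
\bar N_\ell=N_{3^{-(\ell+1)}}\,,\qquad M_q=\|\rho(X)\|_q\,.
\]

\subsection{The bound.}
\begin{theorem}[\citealp{Lei20}, Theorem 2.3]\label{thm:general}
Suppose that $\rho$ satisfies (R1) and (R2), that $1\le p<q$, and that $M_q<\infty$. For all integers $n\ge1$ and $\ell^*\ge0$,
\begin{equation}\label{eq:general}
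\E W_p^p(\hat\mu,\mu)\le 3^p2^qM_q^p\sum_{j\ge0}2^{pj}\left\{2^{-qj}3^{-p\ell^*}+\sum_{\ell=0}^{\ell^*}3^{-p\ell}\left[2^{-qj}\wedge\left(\bar N_\ell2^{-qj}n^{-1}\right)^{1/2}\right]\right\}.
\end{equation}
\end{theorem}
The original statement has an unspecified constant $c_{p,q}$ in place of $3^p2^q$.

We prove Theorem~\ref{thm:general} in Appendix~\ref{app:general}. The idea is to write each point like a floating-point number, $x=2^ju$ with $u\in B_0$, and to round $u$ more and more coarsely until it becomes $0$. We do this to the sample and to an independent copy. Two unmatched points from different samples are paired as soon as their rounded forms agree. The rounding errors bound the cost of a pair, and the number of points left over at each rounded value is the absolute difference of two binomial counts.

\begin{remark}
The individual devices are known. Comparison with an independent sample is standard (see, for example, \citealp[Section 2]{Boedihardjo25}). Matching by recursive subdivision appears in \citet{AKT84}, and the rule of passing leftover points from small cubes to larger ones in \citet{BM02} and \citet{HPPS09}. Composing nearest-point maps is the usual chaining construction. It implicitly defines nested partitions like those of \citet{BLG14} and \citet{WB19}, and trees built from coverings are used for transport bounds by \citet{SSZM19}. The dyadic shells and the two estimates of cell counts come from \citet{DSS13} and \citet{FG15}. What we add is the observation that one matching can handle all shells and all scales together. This removes steps (iii) and (iv) of Section~\ref{sec:existing}, and leaves of (i) and (ii) only a geometric series and a count.
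\end{remark}

\section{Euclidean spaces: three competing exponents}\label{sec:euclid}
Let $\mathcal X=\mathbb R^d$ with any norm, and take $\rho(x)=\|x\|$. The tail, the dimension and the sampling noise each contribute an exponent:
\[
\lambda_1=1-p/q\,,\qquad\lambda_2=p/d\,,\qquad\lambda_3=1/2\,.
\]
Let $\theta$ be the smallest of them, and let $\zeta+1$ be the number of indices $i$ with $\lambda_i=\theta$.

\begin{theorem}[\citealp{Lei20}, Theorem 3.1]\label{thm:euclid}
If $1\le p<q$ and $M_q<\infty$, then for all $n,d\ge1$,
\[
\E W_p^p(\hat\mu,\mu)\le c_{p,q}M_q^p\,n^{-\theta}(1+\log n)^\zeta\,.
\]
In particular, by Jensen's inequality, for $n\ge2$,
\[
\E W_p(\hat\mu,\mu)\le c_{p,q}M_q\,n^{-\left[\frac1{(2p)\vee d}\wedge\left(\frac1p-\frac1q\right)\right]}(\log n)^{\zeta/p}\,.
\]
\end{theorem}

\begin{remark}
We have $\zeta=2$ exactly when $d=q=2p$. We have $\zeta=1$ exactly when $d<2p=q$, or $d=2p<q$, or $d>2p$ and $q=dp/(d-p)$. Thus $\zeta$ is Lei's exponent $\zeta_{p,q,d}$, in whose definition $dp/(d-p)$ is to be read as $+\infty$ for $d\le p$.
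\end{remark}

The proof, in Appendix~\ref{app:rates}, bounds the sum in \eqref{eq:general} by a multiple of $\P(T_1+T_2+T_3>\log n)$, where the $T_i$ are independent exponential variables with rates $\lambda_i$. The smallest rate determines the power of $n$, and each tie adds a logarithm.

\section{Functional spaces}\label{sec:function}
Now let $\mathcal X$ be the Hilbert space of square-summable sequences. Given positive numbers $1\ge\tau_1\ge\tau_2\ge\cdots$ tending to $0$, take $\rho(x)=[\sum_m(x_m/\tau_m)^2]^{1/2}$. For $1\le p<q$ and $M>0$, define
\[
R_n=\sup_{\mu:\ \|\rho(X)\|_q\le M}\E W_p(\hat\mu,\mu)\,,\qquad H(\epsilon)=\sum_{m\ge1}\left(\log\frac{\tau_m}\epsilon\right)_+\,.
\]
The explicit function $H$ controls the worst-case error $R_n$ from both sides.

\begin{proposition}\label{pro:ellipsoid}
Let $\kappa=\frac12(\frac1p-\frac1q)$. For every $\epsilon>0$ and $n\ge1$,
\[
R_n\le c_{p,q}M\left[\epsilon+\left(e^{H(\epsilon)}/n\right)^\kappa\right].
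\]
If $H(\epsilon)\ge\log(2n)$, then also $R_n\ge M\epsilon/2$.
\end{proposition}
The volume comparison behind this proposition is classical \citep{KT59}, and the lower bound uses the argument of \citet{Dudley69}. Each of the next two theorems follows by choosing $\epsilon$.

\subsection{Polynomial decay.}
\begin{theorem}[\citealp{Lei20}, Theorem 4.1]\label{thm:poly}
If $\tau_m=m^{-b}$ with $b>0$, then for $n\ge2$,
\[
c_bM(\log n)^{-b}\le R_n\le c_{p,q,b}M(\log n)^{-b}\,.
\]
\end{theorem}
The original statement assumes $b>1/2$, which the proof below does not need.

\subsection{Exponential decay.}
\begin{theorem}[\citealp{Lei20}, Theorem 4.2]\label{thm:exp}
If $\tau_m=\gamma^{-(m-1)}$ with $\gamma>1$, then for $n\ge1$,
\[
c_\gamma Me^{-\sqrt{2\log\gamma\log n}}\le R_n\le c_{p,q,\gamma}Me^{-\sqrt{2\log\gamma\log n}}\,.
\]
\end{theorem}

\appendix
\section{Proof of the general bound}\label{app:general}
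\begin{proof}[Proof of Theorem~\ref{thm:general}]
If $M_q=0$ then $\mu=\delta_0$, so by scaling we may assume $M_q=1$. When $\rho(x)<\infty$, let $J(x)$ be the least integer $j\ge0$ with $\rho(x)\le2^j$. Markov's inequality gives $m_j:=\P(J(X)=j)\le2^q2^{-qj}$. Let $L$ be the largest $\ell\in\{0,\dots,\ell^*\}$ with $\bar N_\ell<\infty$, or $L=-1$ if there is none.

\textit{Rounding.} For $0\le\ell\le L$, list the $\bar N_\ell$ centers of a $3^{-(\ell+1)}$-covering of $B_0$. Start from $u_{L+1}(x)=2^{-J(x)}x\in B_0$. For $\ell=L,\dots,0$, let $u_\ell(x)$ be the center in the $\ell$th list nearest to $u_{\ell+1}(x)$, taking the first in case of a tie. Put $u_{-1}(x)=0$. Then
\begin{equation}\label{eq:round}
\|x-2^{J(x)}u_\ell(x)\|\le\tfrac12\,2^{J(x)}3^{-\ell}\,,\qquad-1\le\ell\le L\,.
\end{equation}
This follows from $\sum_{k\ge\ell}3^{-(k+1)}=\frac123^{-\ell}$ when $\ell\ge0$, and from (R2) when $\ell=-1$. Call $(J(x),u_\ell(x))$ the \emph{$\ell$-label} of $x$. It determines the labels of $x$ at all smaller $\ell$.

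\textit{Matching.} Let $Y_1,\dots,Y_n$ be an independent copy of the sample. Color the $X_i$ red and the $Y_i$ blue. In rounds $\ell=L,\dots,0$, pair off unmatched red and blue points with equal $\ell$-labels for as long as possible, taking pairs of indices in lexicographic order. In a last round $\ell=-1$, pair the remaining red points with the remaining blue points in order of index. This matches each $X_i$ with $Y_{\sigma(i)}$ for a random permutation $\sigma$.

Let $I$ be uniform on $\{1,\dots,n\}$ and independent of both samples. Then $\sigma(I)$ is also uniform and independent of both samples. So, given the red points, $(X_I,Y_{\sigma(I)})$ is a coupling of $\hat\mu$ and $\mu$, and
\begin{equation}\label{eq:couple}
W_p^p(\hat\mu,\mu)\le\frac1n\,\E\Big[\sum_{i=1}^n\|X_i-Y_{\sigma(i)}\|^p\ \Big|\ X_1,\dots,X_n\Big]\,.
\end{equation}

\textit{Cost.} If $x,y$ are paired in round $\ell\ge-1$, then $2^{J(x)}u_\ell(x)=2^{J(y)}u_\ell(y)$. By \eqref{eq:round} and convexity,
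\[
\|x-y\|^p\le\tfrac12\,3^{-p\ell}\left(2^{pJ(x)}+2^{pJ(y)}\right).
\]
For $0\le\ell\le L+1$, let $U_{j,\ell}$ be the number of points of either color with $J=j$ that are unmatched when round $\ell-1$ begins. Only these points can be paired in that round, so
\begin{equation}\label{eq:cost}
\sum_{i=1}^n\|X_i-Y_{\sigma(i)}\|^p\le\frac{3^p}2\sum_{j\ge0}2^{pj}\sum_{\ell=0}^{L+1}3^{-p\ell}U_{j,\ell}\,.
\end{equation}

\textit{Counting.} Clearly $\E U_{j,\ell}\le2nm_j$. For $0\le\ell\le L$, the $\ell$-labels split $\{J=j\}$ into at most $\bar N_\ell$ classes $F$. The two points of any pair formed in rounds $L,\dots,\ell$ have the same $\ell$-label, so each class has lost equally many red and blue points. After round $\ell$ its unmatched points all have one color. Their number is therefore $|D_F|$, where $D_F=\sum_i[\mathbf 1_F(X_i)-\mathbf 1_F(Y_i)]$. Since $\E D_F^2\le2n\mu(F)$, the Cauchy--Schwarz inequality gives
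\[
\E U_{j,\ell}\le\sum_F(2n\mu(F))^{1/2}\le(2n\bar N_\ell m_j)^{1/2}\,.
\]
Combining the two bounds on $\E U_{j,\ell}$ with \eqref{eq:couple} and \eqref{eq:cost}, we get
\[
\E W_p^p(\hat\mu,\mu)\le3^p\sum_{j\ge0}2^{pj}\Big\{3^{-p(L+1)}m_j+\sum_{\ell=0}^L3^{-p\ell}\big[m_j\wedge(\bar N_\ell m_j/n)^{1/2}\big]\Big\}\,.
\]
Now insert $m_j\le2^q2^{-qj}$. The first term in braces is covered by the first term in \eqref{eq:general} if $L=\ell^*$. Otherwise $\bar N_{L+1}=\infty$, and it is covered by the term $\ell=L+1$.
\end{proof}

\section{Proofs of the Euclidean and functional rates}\label{app:rates}
By scaling we take $M_q=1$ in Theorem~\ref{thm:euclid}, and $M=1$ in Section~\ref{sec:function}.

\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
Take a maximal subset of $B_0$ with mutual distances greater than $\epsilon$. It is an $\epsilon$-covering, and the balls of radius $\epsilon/2$ around its points are disjoint. Comparing volumes gives $N_\epsilon\le(1+2/\epsilon)^d$, hence $\bar N_\ell\le3^{d(\ell+2)}$. Put $k=\ell+2$ in \eqref{eq:general} and let $\ell^*\to\infty$:
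\[
\E W_p^p(\hat\mu,\mu)\le c_{p,q}\sum_{j,k\ge0}2^{-(q-p)j}\,3^{-pk}\left[1\wedge(2^{qj}3^{dk}/n)^{1/2}\right].
\]
Let $T_1,T_2,T_3$ be independent exponential variables with rates $\lambda_1,\lambda_2,\lambda_3$. Up to constants free of $d$, the three factors in the sum are the probabilities
\begin{align*}
\P\big(\lfloor T_1/(q\log2)\rfloor=j\big)&=(1-2^{p-q})\,2^{-(q-p)j}\,,\\
\P\big(\lfloor T_2/(d\log3)\rfloor=k\big)&=(1-3^{-p})\,3^{-pk}\,,\\
\P\big(T_3>\log n-qj\log2-dk\log3\big)&=1\wedge(2^{qj}3^{dk}/n)^{1/2}\,.
\end{align*}
The intersections of these three events are disjoint for different $(j,k)$, and each implies $T_1+T_2+T_3>\log n$. Therefore
\[
\E W_p^p(\hat\mu,\mu)\le c_{p,q}\,\P(T_1+T_2+T_3>\log n)\,.
\]
Let $G$ be the sum of the $\zeta+1$ variables with rate $\theta$, and $S$ the sum of the others. For $t\ge0$ we have the gamma tail $\P(G>t)=e^{-\theta t}\sum_{i=0}^\zeta(\theta t)^i/i!$. Hence $\P(G>t)\le e^{-\theta t}(1+\log n)^\zeta$ for every real $t\le\log n$. Conditioning on $S$ and taking $t=\log n-S$ gives
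\[
\P(G+S>\log n)\le n^{-\theta}(1+\log n)^\zeta\,\E e^{\theta S}\,,\qquad\E e^{\theta S}=\prod_{i:\,\lambda_i>\theta}\frac{\lambda_i}{\lambda_i-\theta}\,.
\]
The product is at most $4$ when $p/d\le(\lambda_1\wedge\lambda_3)/2$. For fixed $(p,q)$ this excludes only finitely many $d$, so the product is bounded by a constant $c_{p,q}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:ellipsoid}]
Let $k$ be the number of $m$ with $\tau_m>\epsilon$. Let $K$ be the section of $B_0$ by the span $\mathbb R^k$ of the first $k$ coordinates. The ellipsoid $K$ contains the centered $\epsilon$-ball of $\mathbb R^k$, and its volume is $e^{H(\epsilon)}$ times the volume of that ball. Every point of $B_0$ is within $\epsilon$ of its projection on $\mathbb R^k$, which lies in $K$.

\textit{Lower bound.} If $H(\epsilon)\ge\log(2n)$, then $k\ge1$, and we take $\mu$ uniform on $K$. The $\epsilon$-balls around the sample points have total mass at most $ne^{-H(\epsilon)}\le1/2$. At least half of $\mu$ must thus move a distance $\epsilon$ or more, so $W_p(\hat\mu,\mu)\ge W_1(\hat\mu,\mu)\ge\epsilon/2$.

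\textit{Upper bound.} Take a maximal subset of $K$ with mutual distances greater than $2\epsilon$. The $\epsilon$-balls of $\mathbb R^k$ around its points are disjoint and lie in $2K$. So it has at most $2^ke^{H(\epsilon)}\le e^{H(\epsilon/2)}$ points, which is also true when $k=0$. It is a $3\epsilon$-covering of $B_0$. Replacing $\epsilon$ by $2\epsilon$, we obtain $N_{6\epsilon}\le e^{H(\epsilon)}$.

If $\epsilon>1/18$, the trivial bound $\E W_p(\hat\mu,\mu)\le2(\E\|X\|^p)^{1/p}\le2$ suffices. Otherwise let $\ell^*\ge0$ be the largest integer with $3^{-(\ell^*+1)}\ge6\epsilon$. Then $3^{-\ell^*}<54\epsilon$, and $\bar N_\ell\le e^{H(\epsilon)}$ for $\ell\le\ell^*$. Since $0<p\kappa\le1/2$, we have $1\wedge v^{1/2}\le v^{p\kappa}$ for $v>0$. So the square bracket in \eqref{eq:general} is at most
\[
2^{-qj}\left(2^{qj}e^{H(\epsilon)}/n\right)^{p\kappa}=2^{-(q+p)j/2}\left(e^{H(\epsilon)}/n\right)^{p\kappa}.
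\]
Summing the geometric series in $j$ and $\ell$ gives $\E W_p^p(\hat\mu,\mu)\le c_{p,q}[\epsilon^p+(e^{H(\epsilon)}/n)^{p\kappa}]$. Jensen's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
For $\epsilon=x^{-b}$ with $x>0$ we have $H(\epsilon)=b\sum_{1\le m\le x}\log(x/m)$, so
\[
b\lfloor x/e\rfloor\le H(\epsilon)\le b\int_0^x\log(x/t)\,dt=bx\,.
\]
We apply Proposition~\ref{pro:ellipsoid}. For the upper bound take $x=(\log n)/(2b)$. Then $(e^{H(\epsilon)}/n)^\kappa\le n^{-\kappa/2}\le c_{p,q,b}(\log n)^{-b}$. For the lower bound take $x=e\lceil b^{-1}\log(2n)\rceil$. Then $H(\epsilon)\ge\log(2n)$ and $x\le c_b\log n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
For $\epsilon=\gamma^{-x}$ with $x\in\mathbb R$ we have $H(\epsilon)=(\log\gamma)\sum_{i\ge0}(x-i)_+$. Comparison with an integral gives
\[
\tfrac12(\log\gamma)(x_+)^2\le H(\epsilon)\le\tfrac12(\log\gamma)(x+1)^2\,.
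\]
Let $x_n=(2\log n/\log\gamma)^{1/2}$, so that the claimed rate is $\gamma^{-x_n}$. We again apply Proposition~\ref{pro:ellipsoid}. For the lower bound take $x=x_{2n}\le x_n+x_2$, which gives $H(\epsilon)\ge\log(2n)$. For the upper bound take $x=x_n-1-1/\kappa$. Then
\[
\kappa\,[H(\epsilon)-\log n]\le\frac{\kappa\log\gamma}2\left[(x_n-1/\kappa)^2-x_n^2\right]=\left(\frac1{2\kappa}-x_n\right)\log\gamma\,,
\]
so both $\epsilon$ and $(e^{H(\epsilon)}/n)^\kappa$ are at most $c_{p,q,\gamma}\gamma^{-x_n}$.
\end{proof}

\end{document}
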